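\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{{\mathbf M^n}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conservation laws on manifolds with a measurable metric]
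{Well-posedness and its failure for geometry compatible conservation laws on manifolds with a measurable metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entropy solutions of geometry-compatible scalar conservation laws on a compact manifold when neither the metric nor the flux is smooth. We extend the well-posedness theorem of Ben-Artzi and LeFloch, including uniqueness in the measure-valued class, to every measurable metric with bounded volume density. The density may vanish. The flux is continuous in the unknown and of bounded variation in space, subject to two structural conditions which hold, for instance, if $\del_uf\in L^1_uBV_x$. We also show that Sobolev regularity of the flux does not suffice, in contrast with the linear theory. For fluxes in $C^\alpha_uW^{1,p}_x$ the problem is well-posed if $\alpha p>1$. If $\alpha p<1$, bounded entropy solutions can be non-unique on every smooth compact manifold of dimension at least two.
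\end{abstract}
\maketitle

\section{Introduction}

Conservation laws on curved spaces arise in geophysical fluid dynamics and in general relativity, where the geometry and the flux are often far from smooth. The scalar model on a compact Riemannian manifold $(\MM,g)$ is
\begin{equation}\label{CL}
\del_tu+\dive_g\big(f(\cdot,u)\big)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
The flux is called {\sl geometry-compatible} if each vector field $f(\cdot,k)$, $k\in\RR$, is divergence-free. For smooth $g$ and $f$, Ben-Artzi and LeFloch \cite{BL} extended the theories of Kruzkov \cite{Kruzkov} and DiPerna \cite{DiPerna} to this setting. Every bounded datum has exactly one entropy measure-valued solution, this solution is a function, and the solution operator is an $L^1$ contraction. Their estimates involve no derivative of $g$ or $f$, and they pointed to geometries of limited regularity as a challenge. We ask here how much regularity their theorem needs.

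Other results on manifolds are due to Panov \cite{Panov}, to Lengeler and M\"uller \cite{LM}, who allow time-dependent metrics, and to LeFloch and Okutmustur \cite{LO}, who allow volume forms of limited regularity. Rough fluxes have mainly been studied in $\RR^n$. Uniqueness is known for Sobolev fluxes under structural hypotheses on the dependence in $u$ \cite{KR,CDDG}. For fluxes that jump in space, the known results require genuine nonlinearity \cite{CDDG}, or regular interfaces \cite{Mitrovic}, or solutions of bounded variation, as in the recent work of Crasta and De Cicco \cite{CD}. These works allow a nonzero divergence, which we do not.

Much more is known for a linear flux $f=u\,b(x)$. DiPerna and Lions \cite{DL} treated Sobolev fields and Ambrosio \cite{Ambrosio} treated $BV$ fields. A $BV$ field which preserves a merely bounded density is called nearly incompressible, and its Euclidean divergence may have a Cantor part. This case is the subject of Bressan's compactness conjecture. After partial results in \cite{ADM}, it was settled by Bianchini and Bonicatto \cite{BB} through a decomposition into characteristics; see also \cite{ABRV}. A measurable metric leads to the nonlinear version of this problem, in which characteristics run into shocks.

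Our first result (Theorem~\ref{main}) is that the theorem of \cite{BL} holds for {\sl every measurable metric with bounded volume density} and for a large class of $BV$ fluxes. No lower bound on the density, no nonlinearity condition and no regularity of the solutions is required. The class contains all fluxes with $f(\cdot,0)\in BV$ and $\del_uf\in L^1_uBV_x$, and also fluxes that are only continuous in $u$.

The linear theory suggests that a uniform Sobolev bound on the fields $f(\cdot,k)$ should be enough. Our second result (Theorem~\ref{counter}) disproves this, already on the round sphere. Together, the two theorems show that $\alpha p=1$ is the threshold for well-posedness in the scale $C^\alpha(\RR;W^{1,p}(\MM))$. Earlier examples of non-uniqueness use an infinite speed of propagation \cite{KP}, unbounded solutions \cite{GSV}, or fields less regular than $BV$ \cite{Aizenman,Depauw}. Ours has none of these features. Two borderline questions remain open and are stated after Corollary~\ref{threshold}.

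The paper is organized in the following way. Section~\ref{sec:pre} collects the background material and Section~\ref{sec:def} introduces our class of fluxes. In Section~\ref{sec:kato} we prove a local Kato inequality, using a kernel built from the volume density itself. Well-posedness is derived in Section~\ref{sec:wp}, and the counterexample is constructed in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}

We rely on two known theorems. Entropy solutions are recalled in Definition~\ref{def:sol}.

\begin{theorem}\label{smooth}
{\rm (See \cite{BL}.)} Let $f$ be a smooth geometry-compatible flux on a smooth, compact, oriented Riemannian manifold. For every $u_0\in L^\infty$, problem \eqref{CL} has a unique entropy solution, and $\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}$. Any two solutions satisfy $\|u(t)-v(t)\|_{L^1}\le\|u_0-v_0\|_{L^1}$.
\end{theorem}

Since the integral of a solution is conserved, it follows that ordered data give ordered solutions.

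For a Radon measure $\tau$ on an open set $\Omega\subset\RR^d$ we write $\tau=\tau^a\,dx+\tau^s$ for its Lebesgue decomposition. For $b\in BV_\loc$ we write $Db=\nabla b\,dx+D^sb$, and $D_zb$ is the derivative in the direction $z$.

\begin{theorem}\label{alberti}
{\rm (Alberti \cite{Alberti}.)} If $b\in BV_\loc(\Omega;\RR^m)$, the density of $D^sb$ with respect to $|D^sb|$ has rank one $|D^sb|$-almost everywhere.
\end{theorem}

For functions $h_\eps\ge0$, the notation $\limsup h_\eps\le\tau$ means that $\limsup_{\eps\to0}\int\varphi h_\eps\,dx\le\int\varphi\,d\tau$ for all $0\le\varphi\in C_c(\Omega)$. We also need two elementary facts. The second is a case of the chain rule in \cite{ADM}.

\begin{lemma}\label{diff}
Let $\Bcal$ be a countable family of $BV_\loc$ fields, let $z\in\RR^d$, and assume that $|D_zb|\le\tau$ for all $b\in\Bcal$. If $\psi\ge0$ is a Borel function supported at distance larger than $|z|$ from $\del\Omega$, then
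\[
\int\psi(x)\sup_{b\in\Bcal}|b(x+z)-b(x)|\,dx\le\int_0^1\!\!\int\psi(x-tz)\,d\tau(x)\,dt .
\]
\end{lemma}

\begin{proof}
For a mollifier $\eta$ we have $|b*\eta(x+z)-b*\eta(x)|\le\int_0^1\tau*\eta(x+tz)\,dt$. Take the maximum over a finite subfamily, remove the mollification, and let the subfamily increase. The result is an inequality between Radon measures in $x$, which we integrate against $\psi$.
\end{proof}

\begin{lemma}\label{chain}
Let $b\in BV_\loc(\Omega;\RR^d)$ and $\rho\in L^\infty(\Omega)$ satisfy $\dive(\rho b)=0$, and let $h$ be $C^1$ on a closed interval containing the range of $\rho$. Then $\dive(h(\rho)b)$ is a Radon measure, and its absolutely continuous part is $(h(\rho)-\rho h'(\rho))\tr\nabla b$.
\end{lemma}

\begin{proof}
For $\rho^\eps=\rho*\eta_\eps$, the equation gives
\[
b\cdot\nabla\rho^\eps(x)=\int\rho(x-\eps z)\,\frac{b(x)-b(x-\eps z)}{\eps}\cdot\nabla\eta(z)\,dz .
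\]
The difference quotient is an average of translates of $D_zb$. It therefore differs from $\nabla b(x)z$ by a term whose modulus has $\limsup\le|z||D^sb|$. Hence $\limsup|b\cdot\nabla\rho^\eps+\rho\tr\nabla b|\le C|D^sb|$. Now let $\eps\to0$ in the identity $\dive(h(\rho^\eps)b)=h(\rho^\eps)\dive b+h'(\rho^\eps)\,b\cdot\nabla\rho^\eps$.
\end{proof}

\section{Geometry-compatible conservation laws with rough coefficients}\label{sec:def}

\subsection*{Background and notation}
Let $\MM$ be a smooth, compact, oriented manifold without boundary. We fix a smooth metric $g_0$, which is used to define lengths of vectors, null sets and function spaces. The metric $g$ is any measurable, symmetric, nonnegative tensor field such that
\begin{equation}\label{metric}
dV_g=\rho\,dV_{g_0},\qquad 0\le\rho\in L^\infty(\MM).
\end{equation}
A flux is {\sl geometry-compatible} if $\int_\MM d\theta(f(\cdot,k))\,dV_g=0$ for all $k\in\RR$ and $\theta\in C^\infty(\MM)$.

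\subsection*{A class of fluxes}

\begin{definition}\label{def:adm}
A flux $f$ is {\rm admissible} if the following hold in every chart $\Omega$ and for every compact interval $I$.
\begin{itemize}
\item[(A1)] $f\in L^1_\loc(\Omega;C(I))$.
\item[(A2)] There is a Radon measure $\sigma$ such that $|Df(\cdot,k)|\le\sigma$ for all $k\in I$.
\item[(A3)] For almost every $x$ and every $k\in\RR$ there is a hyperplane $H$ through the origin such that the oscillation of $l\mapsto\nabla f(x,l)|_H$ on $\QQ\cap(k-r,k+r)$ tends to zero with $r$.
\end{itemize}
\end{definition}

These conditions are invariant under smooth changes of coordinates. Condition (A3) is weaker than continuity of $\nabla f(x,\cdot)$. Rational values are used only to avoid a choice of representatives.

\begin{lemma}\label{examples}
The flux is admissible if one of the following holds for all compact intervals $I$.
\begin{itemize}
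\item[(a)] $f(\cdot,k)\in W^{1,1}$ for all $k$, and $f,\nabla f\in L^1(\MM;C(I))$.
\item[(b)] $f$ is a finite sum of terms $h_i(k)b_i(x)$ with $h_i$ continuous and $b_i\in BV$.
\item[(c)] $f(\cdot,k)=f(\cdot,0)+\int_0^ka(\cdot,\xi)\,d\xi$ with $f(\cdot,0)\in BV$ and $\int_I\|a(\cdot,\xi)\|_{BV}\,d\xi<\infty$.
\item[(d)] $f\in C^{0,\alpha}(I;W^{1,p}(\MM))$, where $0<\alpha\le1\le p<\infty$, and either $\alpha p>1$ or $\alpha=p=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Cases (a) and (b) are immediate.

In case (c) we may assume $0\in I$. Consider the matrix-valued measure $\Lambda=Da(\cdot,\xi)\,d\xi$ on $\Omega\times I$. Write $\Lambda=P|\Lambda|$ and disintegrate $|\Lambda|=\tau(dx)\,\kappa_x(d\xi)$. Then (A1) holds, (A2) holds with $\sigma=\tau+|Df(\cdot,0)|$, and
\[
\nabla f(x,l)-\nabla f(x,l')=\tau^a(x)\int_{(l',l]}P(x,\xi)\,d\kappa_x(\xi).
\]
Thus (A3) needs checking only when $\tau^a(x)>0$ and $k$ is an atom of $\kappa_x$. The Borel set $Z=\{(x,\xi):\kappa_x(\{\xi\})>0\}$ contains countably many points above each $x$. By Fubini's theorem, its section at almost every level $\xi$ is Lebesgue-null. Theorem~\ref{alberti}, applied to $a(\cdot,\xi)$, shows that $P$ has rank one $|\Lambda|$-almost everywhere on $Z$. So, for $\tau$-almost every $x$ and every atom $k$ of $\kappa_x$, we can take $H=\ker P(x,k)$.

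In case (d) with $\alpha p>1$ we use Kolmogorov's chaining argument. The largest increment of $(f,\nabla f)(x,\cdot)$ between consecutive points of $2^{-j}\mathbb Z\cap I$ has $L^p$ norm at most $C2^{j/p-j\alpha}$. This is summable in $j$, so (a) holds. If $\alpha=p=1$, the map $k\mapsto f(\cdot,k)$ is Lipschitz with values in some $L^q$, $1<q<\infty$. It is then the integral of its derivative, which is bounded in $BV$, so (c) holds.
\end{proof}

\subsection*{Weak solutions}
A {\sl measure-valued map} is a weakly measurable family of probability measures supported in a fixed compact interval. We set
\[
Q(x,k,l)=\sgn(k-l)\big(f(x,k)-f(x,l)\big).
\]

\begin{definition}\label{def:sol}
Let $f$ be geometry-compatible and satisfy {\rm (A1)}. A measure-valued map $\nu_{t,x}$ is an {\rm entropy measure-valued solution} of \eqref{CL} if
\begin{equation}\label{entropy}
\iint_{\RR_+\times\MM}\Big(\la\nu,|\cdot-k|\ra\,\del_t\theta+d\theta\big(\la\nu,Q(x,\cdot,k)\ra\big)\Big)dV_g\,dt+\int_\MM|u_0-k|\,\theta(0,\cdot)\,dV_g\ge0
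\end{equation}
for all $k\in\RR$ and all $0\le\theta\in C^\infty_c([0,\infty)\times\MM)$. A bounded function $u$ is an {\rm entropy solution} if $\delta_u$ satisfies \eqref{entropy}.
\end{definition}

For smooth $f$ and $g$ this is equivalent to the definition in \cite{BL}, because convex entropies are superpositions of Kruzkov's entropies and affine functions.

\section{The Kato inequality for a bounded density}\label{sec:kato}

The heart of the matter is a local statement in which time plays no special role. In this section $\Omega\subset\RR^d$ is open, $d\ge2$, and $Q$ is formed from a flux $F:\Omega\times\RR\to\RR^d$.

\begin{theorem}\label{kato}
{\rm (Kato inequality.)} Let $0\le\rho\le1$ be measurable. Let $F$ satisfy {\rm (A1)--(A3)} and $\dive(\rho F(\cdot,k))=0$ for all $k$. Let $\nu,\mu$ be measure-valued maps such that, for all $k\in\RR$,
\[
m_\nu(k):=-\dive\big(\rho\la\nu,Q(x,\cdot,k)\ra\big)\ge0,\qquad
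m_\mu(k):=-\dive\big(\rho\la\mu,Q(x,\cdot,k)\ra\big)\ge0 .
\]
Then $\dive\big(\rho\la\nu\otimes\mu,Q\ra\big)\le0$ in the sense of distributions.
\end{theorem}

To compare with the linear theory, take $F=kb$, and let $u,v$ with values in $[0,1]$ solve $\dive(\rho ub)=\dive(\rho vb)=0$. The theorem applies to $u\delta_1+(1-u)\delta_0$ and $v\delta_1+(1-v)\delta_0$, and gives $\dive(\rho uvb)\ge0$. Replacing $v$ by $1-v$ gives equality. We thus recover the renormalization property of \cite{BB} for fields that are $BV$ in all variables.

Following Bouchut \cite{Bouchut} and Ambrosio \cite{Ambrosio}, we use a kernel that is thin in the direction given by Theorem~\ref{alberti}. For a convolution kernel this leaves an error of the size of the singular part of $\dive F$. We remove it by measuring thickness with the mass $\rho\,dx$ instead of with length. This may be seen as an Eulerian counterpart of the cylinders of approximate flow in \cite{BB}.

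\subsection*{Notation}
Fix $I=[-A,A]$, with $A$ an integer, whose interior contains the supports of $\nu$ and $\mu$. Take $\sigma\ge dx$ in (A2), and write $DF(\cdot,l)=M_l\,\sigma$ for $l\in I\cap\QQ$, so that $|M_l|\le1$. For an interval $J\subset I$ with rational endpoints and a unit vector $e$, set
\[
\Bcal_J=\{F(\cdot,l)-F(\cdot,l'):l,l'\in\overline J\},\qquad
\omega_{J,e}=\sup_{l,l'\in\overline J\cap\QQ}\big\|(M_l-M_{l'})|_{e^\perp}\big\|\le2 .
\]
By (A1), the pointwise suprema over $\Bcal_J$ below can be restricted to rational $l,l'$. For a field $b$ and a function $G(x,y)$ we write
\[
L_bG=b(x)\cdot\nabla_xG+b(y)\cdot\nabla_yG,\qquad [G](x)=\int G(x,y)\,dy .
\]
We call a family $G_\eps(x,y)$, supported in $|x-y|\le2\eps$, {\sl tame} if there are constants $C_N$ and Radon measures $\tau_N$ such that
\[
\limsup\big[(|G_\eps|-C_N\eps^{-d})^+\big]\le\tau_N,\qquad \tau_N^a\to0\ \text{ in }L^1_\loc\ \text{ as }N\to\infty .
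\]
All statements are local, and $\eps$ is small compared with the distance to $\del\Omega$. Unless stated otherwise, $C$ depends only on $d$.

\begin{lemma}\label{kernel}
{\rm (A kernel adapted to the density.)} Given $\lambda,\delta\in(0,1]$ and a unit vector $e$, there are Lipschitz functions $K_\eps(x,y)\ge0$, supported in $|x-y|\le2\eps$, with the following properties.

{\rm (i)} For $w\in L^\infty$, the integrals $\int K_\eps(x,y)w(y)\,dy$ and $\int K_\eps(y,x)w(y)\,dy$ are bounded by $C\lambda^{-1}\|w\|_\infty$, and both converge to $w(x)/(\rho(x)+\lambda)$ for almost every $x$.

{\rm (ii)} For every $J$, the family $\overline G_{J,\eps}=\rho(x)\rho(y)\sup_{b\in\Bcal_J}|L_bK_\eps|$ is tame, and
\begin{equation}\label{key}
\limsup\,[\overline G_{J,\eps}]\le C\,E_{J,e,\delta}\,\sigma,\qquad
E_{J,e,\delta}:=\lambda+\lambda^{-2}\big(\delta+\delta^{-1}\omega_{J,e}\big).
\end{equation}
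\end{lemma}

\begin{lemma}\label{weights}
Let $G_\eps$ be tame, and let $W(x,y)$ be a finite sum of products $w_1(x)w_2(y)$ of bounded functions. If $[G_\eps]\rightharpoonup\Gamma$ and $[WG_\eps]\rightharpoonup\Gamma_W$ as measures along a sequence $\eps\to0$, then $\Gamma_W^a(x)=W(x,x)\Gamma^a(x)$ almost everywhere.
\end{lemma}

We prove the two lemmas first and then the theorem.

\begin{proof}[Proof of Lemma~\ref{kernel}]
Rotate so that $e=e_1$, and write $x=(x_1,x')$. Let $\phi\ge0$ and $\chi\ge0$ be smooth, of integral one, and compactly supported in the open unit balls of $\RR^{d-1}$ and $\RR$. We require $\phi\ge c>0$ on the ball of radius $1/2$. Put $\phi_\eps=\eps^{1-d}\phi(\cdot/\eps)$ and $h=\lambda\delta\eps$, and define
\begin{gather*}
r(s,x')=\lambda+\int\phi_\eps(x'-z')\rho(s,z')\,dz',\qquad S(x,y)=\int_{x_1}^{y_1}r(s,x')\,ds,\\
K_\eps(x,y)=\phi_\eps(x'-y')\,\frac1h\,\chi\Big(\frac{S(x,y)}h\Big).
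\end{gather*}
Since $r\ge\lambda$, the kernel is supported in the box $|x_1-y_1|<\delta\eps$, $|x'-y'|<\eps$. At a Lebesgue point $x$ of $\rho$ we have $\eps^{-1}S(x+\eps z,x+\eps\tilde z)\to(\rho(x)+\lambda)(\tilde z_1-z_1)$. These two facts give (i).

\smallskip
{\it Step 1. The derivative of $S$.} Let $b=(b_1,b')\in\Bcal_J$. The equation $\dive(\rho b)=0$ yields
\[
\del_s\int\phi_\eps(x'-z')(\rho b_1)(s,z')\,dz'=-\int\nabla\phi_\eps(x'-z')\cdot(\rho b')(s,z')\,dz' .
\]
Integrate from $x_1$ to $y_1$ and subtract the result from $L_bS$. For almost every $(x,y)$ we get
\begin{align*}
L_bS={}&\lambda\big(b_1(y)-b_1(x)\big)
+\int\phi_\eps(x'-z')\,\rho(y_1,z')\big(b_1(y)-b_1(y_1,z')\big)\,dz'\\
&-\int\phi_\eps(x'-z')\,\rho(x_1,z')\big(b_1(x)-b_1(x_1,z')\big)\,dz'\\
&+\int_{x_1}^{y_1}\!\!\int\rho(s,z')\,\nabla\phi_\eps(x'-z')\cdot\big(b'(x)-b'(s,z')\big)\,dz'ds .
\end{align*}
Apart from the first term, $b_1$ enters only through increments orthogonal to $e_1$.

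Let $\Delta(x,y)=\sup_{\Bcal_J}|b(x)-b(y)|$. In the first term we pass from $x$ to $y$ through $(x_1,z')$ and $(y_1,z')$, and average in $z'$. This gives $|L_bS|\le\lambda\Vcal+2\mathcal H+\mathcal R$, where
\begin{align*}
\Vcal&=\int\phi_\eps(x'-z')\,\Delta\big((x_1,z'),(y_1,z')\big)\,dz',\\
\mathcal H&=\int\phi_\eps(x'-z')\Big(\Delta\big(x,(x_1,z')\big)+\Delta\big(y,(y_1,z')\big)\Big)dz',\\
\mathcal R&=\int_{|s-x_1|<\delta\eps}\int|\nabla\phi_\eps(x'-z')|\,\Delta\big(x,(s,z')\big)\,dz'ds .
\end{align*}
Hence, on the box,
\begin{equation}\label{pointwise}
\sup_{\Bcal_J}|L_bK_\eps|\le\frac{C}{\eps^dh}\,\Delta(x,y)+\frac C{h^2}\,\phi_\eps(x'-y')\,\one_{|S|<h}\,\big(\lambda\Vcal+\mathcal H+\mathcal R\big).
\end{equation}

{\it Step 2. The terms $\Delta$, $\mathcal H$ and $\mathcal R$.} Write $\omega=\omega_{J,e}$. Let $0\le\varphi\in C_c(\Omega)$, and let $\varphi^\eps(x)$ be the maximum of $\varphi$ on the ball of radius $5\eps$ about $x$. We apply Lemma~\ref{diff} with $\tau=(2|z_1|+|z'|\omega)\sigma$, keeping the positions of all points relative to $x$ fixed. After integration against $\varphi(x)\,dx$, each increment $\Delta$ in \eqref{pointwise} is at most $C\eps\int\varphi^\eps(\delta+\omega)\,d\sigma$. Those in $\mathcal H$ are at most $C\eps\int\varphi^\eps\omega\,d\sigma$.

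The box has volume $C\delta\eps^d$. So the three terms contribute to $\int\varphi\,[\overline G_{J,\eps}]\,dx$ at most
\[
C\int\varphi^\eps\Big(\frac{\delta+\omega}{\lambda}+\frac{\omega}{\lambda^2\delta}+\frac{\delta+\omega}{\lambda^2}\Big)d\sigma .
\]

{\it Step 3. The term $\lambda\Vcal$.} Here we use the weight $\rho(x)\rho(y)$. Lemma~\ref{diff} in the direction $e_1$ shows, for almost every $(x,y)$, that $\Vcal$ is at most twice the integral of $\phi_\eps(x'-z')\,d\sigma(z)$ over the points with $z_1$ between $x_1$ and $y_1$. For these points $|S(x,z)|\le|S(x,y)|$. Moreover,
\[
\int\rho(y)\phi_\eps(x'-y')\one_{|S(x,y)|<h}\,dy\le\int r(y_1,x')\one_{|S(x,y)|<h}\,dy_1=2h .
\]
The contribution of $\lambda\Vcal$ is therefore at most
\begin{equation}\label{vertical}
\frac{C\lambda}h\int\varphi^\eps(z)\Big(\eps^{1-d}\int_{|x'-z'|<\eps}\rho(x)\one_{|S(x,z)|<h}\,dx\Big)d\sigma(z).
\end{equation}

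Cover the ball $|x'-z'|<\eps$ by $C$ balls $B$ of radius $\eps/4$, and set $r_B(s)=\eps^{1-d}\int_B\rho(s,x')\,dx'$. For $x'\in B$ we have $r(s,x')\ge c\,r_B(s)$. The part of the parenthesis in \eqref{vertical} with $x'\in B$ is thus at most the integral of $r_B(x_1)$ over the set where $|\int_{z_1}^{x_1}r_B|<h/c$. This integral is at most $2h/c$. Hence \eqref{vertical} is at most $C\lambda\int\varphi^\eps\,d\sigma$, and \eqref{key} follows.

\smallskip
{\it Step 4. Tameness.} Put $\sigma_N=(\sigma^a-N)^+dx+\sigma^s$ and $\Delta_N=(\Delta-2N|x-y|)^+$. Apply Lemma~\ref{diff} with $\psi$ restricted to the set where $\Delta_N(x,x+z)>0$. This shows that $\Delta_N$ obeys the estimate of that lemma with $\tau=2|z|\sigma_N$.

Insert $\Delta\le CN\eps+\Delta_N$ in \eqref{pointwise}. The first part gives a bound $C_N\eps^{-d}$. Estimating all four terms as in Step 2, the second part gives a family whose marginals have $\limsup\le C(d,\lambda,\delta)\,\sigma_N$.
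\end{proof}

\begin{proof}[Proof of Lemma~\ref{weights}]
Let $G^N_\eps$ be the truncation of $G_\eps$ at $\pm C_N\eps^{-d}$. Along a subsequence, $[G^N_\eps]$ converges weakly-$*$ in $L^\infty$ to some $g_N$. By Lebesgue's differentiation theorem, $[WG^N_\eps]$ converges to $W(x,x)g_N$. Hence $|\Gamma^a-g_N|\le\tau_N^a$ and $|\Gamma_W^a-W(x,x)g_N|\le\|W\|_\infty\tau_N^a$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kato}]
Fix $\lambda\in(0,1]$, and set
\[
\rho_\lambda=\frac{\rho^2}{\rho+\lambda},\qquad \mathcal D=\dive\big(\rho_\lambda\la\nu\otimes\mu,Q\ra\big).
\]
We will show that $\mathcal D\le C\lambda\sigma$. The theorem then follows by letting $\lambda\to0$. Below, $(e,\delta)$ ranges over a countable dense set, and $E_J=\inf_{e,\delta}E_{J,e,\delta}$.

\smallskip
{\it Step 1. Doubling of variables on an interval of states.} Let $J=(k_-,k_+]$, let $T$ be the projection of $\RR$ onto $\overline J$, and put $Q_J(x,k,l)=Q(x,Tk,Tl)$. Then $Q_J(\cdot,k,l)\in\Bcal_J$. Omitting $x$, we have
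\[
Q_J(k,l)=Q(k,Tl)-\tfrac12\big(Q(k,k_-)+Q(k,k_+)-Q(k_-,k_+)\big).
\]
With $s_k=\one_{(k,\infty)}-\frac12$, it follows that for every $l$
\begin{equation}\label{trunc}
\begin{aligned}
\dive\big(\rho\la\nu,Q_J(x,\cdot,l)\ra\big)&=\tfrac12m_\nu(k_-)+\tfrac12m_\nu(k_+)-m_\nu(Tl)\\
&\le s_{k_-}(l)\,m_\nu(k_-)-s_{k_+}(l)\,m_\nu(k_+).
\end{aligned}
\end{equation}
The same holds for $\mu$. These inequalities involve only $L^1_\loc$ fields and measures, so Lipschitz test functions are allowed.

Let $0\le\varphi\in C_c^\infty(\Omega)$ and $\Phi=\varphi(x)K_\eps(x,y)$. Test \eqref{trunc} with $\Phi(\cdot,y)$ and integrate against $\rho(y)\,d\mu_y(l)\,dy$. Adding the symmetric inequality for $\mu$, we obtain
\begin{equation}\label{doubled}
-\iint\rho(x)\rho(y)K_\eps\,\la\nu_x\otimes\mu_y,Q_J(x,\cdot,\cdot)\ra\cdot\nabla\varphi(x)\,dx\,dy
\le\int\varphi\,[R_\eps]\,dx+B_\eps(k_-)-B_\eps(k_+),
\end{equation}
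where
\begin{align*}
R_\eps&=\rho(x)\rho(y)\iint L_{Q_J(\cdot,k,l)}K_\eps\;d\nu_x(k)\,d\mu_y(l),\\
B_\eps(k)&=\iint\Phi\,\rho(y)\la\mu_y,s_k\ra\,dy\,m_\nu(k)(dx)+\iint\Phi\,\rho(x)\la\nu_x,s_k\ra\,dx\,m_\mu(k)(dy).
\end{align*}

Finite sums of products of functions of $x$, of $k$ and of $l$ are dense in $L^1_\loc(\Omega;C(I^2))$. By Lemma~\ref{kernel}(i), the left side of \eqref{doubled} therefore tends to $\la\mathcal D_J,\varphi\ra$, where $\mathcal D_J=\dive(\rho_\lambda\la\nu\otimes\mu,Q_J\ra)$. The same lemma gives
\[
\limsup_{\eps\to0}\Big|B_\eps(k)-\int\varphi P_k\,dx\Big|\le\frac C\lambda\int\varphi\,d\big(m_\nu(k)^s+m_\mu(k)^s\big),
\]
where the function
\[
P_k=\frac{\rho}{\rho+\lambda}\Big(\la\mu,s_k\ra\,m_\nu(k)^a+\la\nu,s_k\ra\,m_\mu(k)^a\Big)
\]
does not depend on $e$ or $\delta$. Since $|R_\eps|\le\overline G_{J,\eps}$, each $\mathcal D_J$ is bounded above by a Radon measure, and so is itself a Radon measure.

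\smallskip
{\it Step 2. The singular part.} Take $J=(-A,A]$. The nonnegative measures $m_\nu(\pm A)$ have sum zero, so they vanish, and likewise for $\mu$. Thus \eqref{doubled} and \eqref{key} give $\mathcal D\le CE_J\sigma$.

Apply Theorem~\ref{alberti} to $(F(\cdot,l_1),\dots,F(\cdot,l_N))$ for every finite set of rational levels. For $\sigma^s$-almost every $x$, all the matrices $M_l(x)$ vanish on a common hyperplane. At such a point $\inf_e\omega_{J,e}=0$, and hence $E_J=\lambda$. We conclude that $\mathcal D^s\le C\lambda\sigma^s$.

\smallskip
{\it Step 3. The absolutely continuous part.} Here the best direction $e$ depends on the state, so we use a different kernel on each interval. Put $b_J=F(\cdot,k_+)-F(\cdot,k_-)$ and $w_J(k,l)=|\one_{k>k_+}-\one_{l>k_+}|$. If neither $k$ nor $l$ lies in $J$, then $Q_J(\cdot,k,l)=w_J(k,l)\,b_J$. Therefore
\[
R_\eps\le\la\nu_x\otimes\mu_y,w_J\ra\,G_\eps+2\big(\nu_x(J)+\mu_y(J)\big)\overline G_{J,\eps},\qquad G_\eps:=\rho(x)\rho(y)L_{b_J}K_\eps .
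\]
Since $\iint\rho(x)\rho(y)L_{b_J}\Phi=0$, we have $[G_\eps]\rightharpoonup\dive(\rho_\lambda b_J)$.

Let $\Gamma_k$ be the absolutely continuous part of $\dive(\rho_\lambda F(\cdot,k))$. By Lemma~\ref{chain},
\[
|\Gamma_k|=\frac{\lambda\rho^2}{(\rho+\lambda)^2}\,|\tr\nabla F(\cdot,k)|\le C\lambda\sigma^a .
\]
We pass to the limit in \eqref{doubled} along a subsequence, take absolutely continuous parts using Lemma~\ref{weights}, and minimize over $(e,\delta)$. This yields, almost everywhere,
\[
\mathcal D_J^a\le P_{k_-}-P_{k_+}+\la\nu\otimes\mu,w_J\ra(\Gamma_{k_+}-\Gamma_{k_-})+C\big(\nu(J)+\mu(J)\big)E_J\,\sigma^a .
\]

Now sum over the partition of $(-A,A]$ into intervals of length $2^{-j}$. The $\mathcal D_J$ add up to $\mathcal D$, and the terms $P_k$ cancel. For fixed $(k,l)$, the intervals with $w_J(k,l)=1$ are consecutive, so the terms $\Gamma_k$ telescope as well. If $J_j(k)$ denotes the interval containing $k$, we get
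\[
\mathcal D^a(x)\le C\sigma^a(x)\Big(\lambda+\int E_{J_j(k)}(x)\,d(\nu_x+\mu_x)(k)\Big).
\]
The integrand is at most $C\lambda^{-2}$. By (A3), for almost every $x$ it tends to $\lambda$ for every $k$ as $j\to\infty$. Dominated convergence gives $\mathcal D^a\le C\lambda\sigma^a$, which completes the proof.
\end{proof}

\section{The well-posedness theory}\label{sec:wp}

We return to the manifold and state our main result.

\begin{theorem}\label{main}
{\rm (Well-posedness for a measurable metric.)} Let $g$ satisfy \eqref{metric}, and let $f$ be an admissible, geometry-compatible flux. For every $u_0\in L^\infty(\MM)$, problem \eqref{CL} has an entropy solution $u\in C([0,\infty);L^1(dV_g))$. Every entropy measure-valued solution with datum $u_0$ equals $\delta_u$ almost everywhere for $dV_g\,dt$. Moreover, for all $t\ge0$ and $1\le p\le\infty$, and any two solutions $u,v$,
\[
\|u(t)\|_{L^p(dV_g)}\le\|u_0\|_{L^p(dV_g)},\qquad \|u(t)-v(t)\|_{L^1(dV_g)}\le\|u_0-v_0\|_{L^1(dV_g)} .
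\]
\end{theorem}

The solution is strongly stable even when the volume forms converge only weakly. In the next statement we set $u=0$ where $\rho=0$.

\begin{theorem}\label{stab}
{\rm (Stability with respect to the geometry.)} In the setting of Theorem~\ref{main}, let $g_j$ be metrics whose densities $\rho_j$ converge to $\rho$ weakly-$*$ in $L^\infty$. Let $f_j$ be geometry-compatible for $g_j$, satisfy {\rm (A1)}, and be such that
\[
\int_\MM\max_{k\in I}|f_j(\cdot,k)-f(\cdot,k)|\,dV_{g_j}\to0\quad\text{for every compact interval }I .
\]
If $u_j$ are uniformly bounded entropy solutions for $(g_j,f_j)$ with datum $u_0$, then $\int_0^T\!\int_\MM|u_j-u|\,dV_{g_j}\,dt\to0$ for every $T>0$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{stab}]
{\it Step 1. Uniqueness and contraction.} Let $\nu$ be an entropy measure-valued solution with datum $u_0$. Given $\eta>0$, choose a finite smooth partition of unity $\theta_i$ and constants $k_i$ with $\sum_i\int|u_0-k_i|\theta_i\,dV_g\le\eta$. By \eqref{entropy}, for almost every $t$,
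\[
\sum_i\int\la\nu_{t,x},|\cdot-k_i|\ra\,\theta_i\,dV_g\le\eta+C_\eta t .
\]
The triangle inequality then gives
\begin{equation}\label{trace}
\operatorname*{ess\,lim}_{t\to0+}\int_\MM\la\nu_{t,x},|\cdot-u_0(x)|\ra\,dV_g=0 .
\end{equation}

Let $\mu$ be a second solution, with datum $v_0$. In a relatively compact chart, apply Theorem~\ref{kato} in the variables $(t,x)$, with $F=(k,f(x,k))$ and with a constant multiple of $\sqrt{\det g}$ as density. Condition (A3) holds with the hyperplanes $\RR\times H$. By a partition of unity, the function
\[
t\mapsto\int_\MM\iint|k-l|\,d\nu_{t,x}(k)\,d\mu_{t,x}(l)\,dV_g
\]
is essentially nonincreasing. By \eqref{trace} it is at most $\|u_0-v_0\|_{L^1(dV_g)}$. Taking $\mu=\nu$ shows that $\nu=\delta_u$ for some function $u$. Uniqueness and contraction follow.

\smallskip
{\it Step 2. Further properties.} The same argument shows that $\|u(t+s)-u(t)\|_{L^1(dV_g)}$ is essentially nonincreasing in $t$. It is therefore at most $2\operatorname*{ess\,sup}_{t<2s}\|u(t)-u_0\|_{L^1(dV_g)}$, which tends to zero with $s$. Hence $u$ is continuous in time.

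Constants are solutions, so $\int|u(t)-k|\,dV_g\le\int|u_0-k|\,dV_g$ for all $k$. Taking $|k|$ large shows that $\int u\,dV_g$ is conserved. By superposition, $\int U(u(t))\,dV_g\le\int U(u_0)\,dV_g$ for every convex $U$. This gives the $L^p$ bounds.

\smallskip
{\it Step 3. Stability.} Let $u_j$ be as in Theorem~\ref{stab}, with values in $I$. A subsequence of the measures $\delta_{u_j}\,dV_{g_j}dt$ on $\RR_+\times\MM\times I$ converges weakly. The limit has marginal $dV_g\,dt$, so it has the form $\nu_{t,x}\,dV_g\,dt$.

The $\rho_j$ are uniformly bounded, so the convergence extends to test functions in $L^1((0,T)\times\MM;C(I))$. We can thus pass to the limit in \eqref{entropy}. By Step 1, $\nu=\delta_u$ and $u$ is the unique entropy solution. The test function $|k-u(t,x)|$ gives the asserted convergence.

\smallskip
{\it Step 4. Existence.} By Step 3 and Theorem~\ref{smooth}, it suffices to find smooth $g_j,f_j$ as in Theorem~\ref{stab}. Choose smooth, positive, uniformly bounded $\rho_j$ converging to $\rho$ almost everywhere, and set $g_j=\rho_j^{2/n}g_0$.

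Using smooth partitions of unity $\zeta_i$ in $k$, approximate $\rho f$ in $L^1(\MM;C(I))$ by finite sums $\sum_i\zeta_i(k)\,\rho f(\cdot,k_i)$. Each field $\rho f(\cdot,k_i)$ is divergence-free for $g_0$. Regularize it by the heat flow of the Hodge Laplacian of $g_0$, which preserves this property and is strongly continuous on $L^1$. We obtain smooth $X_j(x,k)$, divergence-free for $g_0$, which converge to $\rho f$ in $L^1(\MM;C(I))$ for every $I$.

The flux $f_j=X_j/\rho_j$ is geometry-compatible for $g_j$. It has the required convergence because $\rho_j|f_j-f|\le|X_j-\rho f|+|\rho-\rho_j||f|$.
\end{proof}

\section{Non-uniqueness for Sobolev fluxes}\label{sec:counter}

We now show that (A2) cannot be replaced by a uniform bound on the fields $f(\cdot,k)$ in $BV$, or even in all the spaces $W^{1,p}$ with $p<\infty$.

\begin{theorem}\label{counter}
{\rm (Failure of uniqueness.)} Let $(\MM,g)$ be smooth and compact, with $n\ge2$. There is a geometry-compatible flux $f$, satisfying {\rm (A1)} and {\rm (A3)}, with the following properties.
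\begin{itemize}
\item[(i)] Each field $f(\cdot,k)$ is smooth, and $f\in C^\infty(\RR;C^{0,s}(\MM))$ for every $s<1$.
\item[(ii)] $f\in C^{0,\alpha}(\RR;W^{1,p}(\MM))$ whenever $1\le p<\infty$ and $0<\alpha<1/p$.
\item[(iii)] For some $u_0\in L^\infty(\MM)$, problem \eqref{CL} has a continuum of bounded entropy solutions.
\end{itemize}
\end{theorem}

Combining this with Theorem~\ref{main} and Lemma~\ref{examples}(d), we obtain:

\begin{corollary}\label{threshold}
Let $(\MM,g)$ be smooth, $n\ge2$, and $0<\alpha\le1\le p<\infty$. If $\alpha p>1$ or $\alpha=p=1$, problem \eqref{CL} is well-posed for all geometry-compatible fluxes in $C^{0,\alpha}(\RR;W^{1,p}(\MM))$. If $\alpha p<1$, uniqueness fails for some flux in this class.
\end{corollary}

We have not settled the critical case $\alpha p=1$ with $p>1$. Nor do we know whether (A3) can be dropped from Theorem~\ref{main}; this would cover all fluxes that are jointly Lipschitz in $(x,k)$.

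The idea of the construction is the following. A positive solution carries mass along a branching network of channels to a Cantor set, and its value decreases at each branching. A negative solution on a second, disjoint network absorbs this mass. The exchange satisfies every entropy inequality, and it can be switched off at any time. Cantor-type flows are a familiar source of counterexamples for linear transport; see \cite{Aizenman,BCK}. The nonlinear feature here is that different channels carry different values of $u$, so that each field $f(\cdot,k)$ acts on only a small part of the network.

\begin{proof}[Proof of Theorem~\ref{counter}]
We work first in $\RR^2$. Everything will be supported in $[-5,5]^2$, which we also regard as a subset of a large flat torus.

\smallskip
{\it Step 1. The basic cell.} Let $0<\gamma\le1/10$, $q=(1-\gamma)/2$ and $P=[-2,2]\times[-1,1]$. For $c\in\{\pm\frac12,\pm\frac32\}$, the similarity $\Phi^\gamma_c(x)=(c+qx_2,-qx_1)$ maps $P$ onto $[c-q,c+q]\times[-1+\gamma,1-\gamma]$. It sends the left side of $P$ to the top side of this rectangle.

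We define an L-shaped channel $R^\gamma\subset P$, which runs along the tops of the four rectangles, and a neighborhood $O^\gamma$ of its closure:
\begin{align*}
R^\gamma&=\big(-2,-2+\tfrac\gamma4\big)\times\big(0,1-\tfrac\gamma2\big)\ \cup\ \big(-2,2-\tfrac\gamma2\big)\times\big(1-\gamma,1-\tfrac\gamma2\big),\\
O^\gamma&=\big(-2-\gamma,-2+\tfrac\gamma3\big)\times\big(-\tfrac34,1\big)\ \cup\ \big(-2,2-\tfrac\gamma3\big)\times\big(1-\tfrac{21}{20}\gamma,1\big).
\end{align*}
Note that $O^\gamma\cap(-O^\gamma)=\emptyset$.

Fix $0\le\beta\in C_c^\infty((0,1/2))$ with integral one, and let $\pi$ be the measure $\beta(x_2)\,dx_2$ on the line $x_1=-2$. We claim that there is $\Psi^\gamma\in C_c^\infty(O^\gamma)$ such that $V=\nabla^\perp\Psi^\gamma:=(\del_2\Psi^\gamma,-\del_1\Psi^\gamma)$ satisfies
\begin{equation}\label{cell}
\dive(V\one_{R^\gamma})=\pi-\frac14\sum_c(\Phi_c^\gamma)_\#\pi,\qquad \dive(V\one_{x_1<-2})\ge-\pi .
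\end{equation}
To see this, prescribe $\Psi^\gamma(-2,x_2)=\int_{-\infty}^{x_2}(\beta(s)-\beta(-s))\,ds$. This vanishes for $|x_2|\ge1/2$ and gives the second relation.

The first relation prescribes the tangential derivative of $\Psi^\gamma$ on $\del R^\gamma$. That derivative is smooth, has integral zero, vanishes near the corners, and agrees with the previous choice on the left side of $R^\gamma$. It thus determines compatible values of $\Psi^\gamma$ on $\del R^\gamma$. We extend all these values smoothly by a partition of unity.

\smallskip
{\it Step 2. The two networks.} Choose $\gamma_j\to0$, with $\gamma_0=1/10$ and $\gamma_{j+1}\in\{\gamma_j,\gamma_j/2\}$, so slowly that $\sum\gamma_j=\infty$ and $\log\|\Psi^{\gamma_j}\|_{C^2}=o(j)$.

For a word $w=c_0\dots c_{j-1}$ of length $|w|=j\ge0$, set $\Phi_w=\Phi^{\gamma_0}_{c_0}\circ\dots\circ\Phi^{\gamma_{j-1}}_{c_{j-1}}$. Its ratio is $\ell_j=2^{-j}\prod_{i<j}(1-\gamma_i)$. Let $P_w$, $\widehat P_w$, $R_w$, $O_w$ be the images under $\Phi_w$ of $P$, $[-2-\gamma_j,2+\gamma_j]\times[-1,1]$, $R^{\gamma_j}$, $O^{\gamma_j}$. Define
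\[
V_w=4^{-j}\,\nabla^\perp\big(\Psi^{\gamma_j}\circ\Phi_w^{-1}\big),\qquad\pi_w=4^{-j}(\Phi_w)_\#\pi .
\]
With $\Lambda_j=4^{-j}\ell_j^{-2}\|\Psi^{\gamma_j}\|_{C^2}$ we have
\begin{equation}\label{size}
|V_w|\le C2^{-j}\Lambda_j,\qquad|\nabla V_w|\le C\Lambda_j,\qquad\log\Lambda_j=o(j).
\end{equation}

We add a reservoir $R_*=(-4,-2)\times(-1,1)$, regarded as the channel of the parent of the empty word. Let $V_*$ be a smooth divergence-free field, equal to $\beta(x_2)e_1$ on $R_*$ and compactly supported in $O_*=(-5,-2+\gamma_0/3)\times(-2,2)$.

The definitions give the following facts. The four sets $\widehat P_{wc}$ are disjoint and lie in $P_w$. The channel $R_w$ lies in $P_w$ and misses every $P_{wc}$, so all channels are disjoint. The set $O_w\setminus P_w$ lies in the channel of the parent of $w$.

Let $\Ocal=O_*\cup\bigcup_wO_w$. We claim that
\begin{equation}\label{disjoint}
\Ocal\cap(-\Ocal)=\emptyset .
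\end{equation}
Since $-\Phi^\gamma_c(x)=\Phi^\gamma_{-c}(-x)$, the set $-\Ocal$ is the union of $-O_*$ and the sets $O'_w=\Phi_w(-O^{\gamma_{|w|}})$. It lies in $\{x_1>-2+\gamma_0/3\}$, so it misses $O_*$. By symmetry, $-O_*$ misses $\Ocal$.

Next, $O_w\cap O'_{w'}$ is empty if $w=w'$. It is also empty if neither word extends the other, since then $\widehat P_w\cap\widehat P_{w'}=\emptyset$. By symmetry, it remains to consider $|w|=j$ and $w'$ beginning with $wc$. In the coordinates of the cell $wc$, the set $O'_{w'}\subset\widehat P_{wc}$ lies in $\{x_1>-2+\gamma_{j+1}/3\}$, while $O_w\cap\widehat P_{wc}$ lies in $\{x_1<-2+\gamma_j/9\}$. This proves \eqref{disjoint}.

\smallskip
{\it Step 3. The flux.} Choose integers $0\le n_j\le j$ with $n_j=o(j)$ and $\log((j+2)\Lambda_j)=o(n_j)$, and put $N_j=4^{n_j}$. Divide the band $B_j=(\frac1{j+2},\frac1{j+1})$ into $N_j$ intervals of equal length $\eta_j$. Assign the words of length $j$ to these intervals according to their first $n_j$ letters.

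Let $k_w$ be the midpoint of the interval assigned to $w$. Let $0\le\psi_w\le1$ be a rescaled copy of a fixed bump function, compactly supported in that interval, with $\psi_w(k_w)=1$. Let $\psi_*$ be smooth and nondecreasing, equal to $0$ for $k\le1$ and to $1$ for $k\ge2$. Define
\[
f(x,k)=\psi_*(k)V_*(x)+\sum_w\psi_w(k)V_w(x)\quad(k\ge0),\qquad f(x,k)=f(-x,-k)\quad(k<0).
\]
Each field $f(\cdot,k)$ is smooth and divergence-free, and $f(\cdot,0)=0$.

For $k\in B_j$, at most $4^j/N_j$ terms are nonzero. Their supports are disjoint, and each has area at most $C4^{-j}$. By \eqref{size} and interpolation,
\[
\|\del_k^mf(\cdot,k)\|_{C^{0,s}}\le C_m\,\eta_j^{-m}\Lambda_j2^{-(1-s)j},\qquad
\|\del_k^mf(\cdot,k)\|_{W^{1,p}}\le C_m\,\eta_j^{-m}\Lambda_jN_j^{-1/p}.
\]
Since $\eta_j^{-1}=(j+1)(j+2)N_j=e^{o(j)}$, the first bound decays exponentially in $j$. This proves (i).

By the second bound with $m=0,1$, the $\alpha$-H\"older seminorm of $k\mapsto f(\cdot,k)\in W^{1,p}$ on $\overline{B_j}$ is at most $C(j+2)^2\Lambda_jN_j^{\alpha-1/p}$. This is bounded if $\alpha<1/p$. As $f$ vanishes at the endpoints of the bands, (ii) follows.

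Finally, $\sum\gamma_j=\infty$ implies that almost every point lies in only finitely many $\widehat P_w$. At such a point $\nabla f(x,\cdot)$ is smooth, so (A3) holds.

\smallskip
{\it Step 4. A nonnegative function that loses mass.} Let $U$ be a smooth solution, on a short time interval $[0,T]$, of
\[
\del_tU+\beta(x_2)\,\del_1\psi_*(U)=0,\qquad1\le U\le2,
\]
with $U=1$ for $x_1\le-7/2$ and $U=2$ for $x_1\ge-5/2$. It exists by the method of characteristics, since $\psi_*'(1)=\psi_*'(2)=0$. For $0\le t\le T$ and $k>0$ set
\[
v=U\one_{R_*}+\sum_wk_w\one_{R_w},\qquad
\Ecal(k)=\del_t(v-k)^++\dive\Big(\big(f(\cdot,v)-f(\cdot,k)\big)\one_{v>k}\Big).
\]
We claim that $\Ecal(k)\le0$. For $k\ge1$ only the reservoir contributes, and $\Ecal(k)=-(1-\psi_*(k))\pi\le0$.

Let $0<k<1$. The finite set $\Tcal=\{w:k_w>k\}$ contains all prefixes of its elements. Let $\del\Tcal$ be the set of minimal words outside $\Tcal$. We have $f(\cdot,v)=V_w$ on $R_w$. The reservoir contributes $-\pi$, and by \eqref{cell} each $w\in\Tcal$ contributes $\pi_w-\sum_c\pi_{wc}$. These terms telescope, and
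\begin{equation}\label{balance}
\Ecal(k)=-\sum_{w\in\del\Tcal}\pi_w-\sum_w\psi_w(k)\dive\big(V_w\one_{v>k}\big).
\end{equation}

Suppose that $\psi_w(k)>0$, so that $k\in B_{|w|}$. Then $v>k$ on $O_w\setminus P_w$, and $v<k$ on $P_w\setminus R_w$. There are two cases.
\begin{itemize}
\item If $w\notin\Tcal$, then $w\in\del\Tcal$, and \eqref{cell} gives $-\dive(V_w\one_{v>k})\le\pi_w$.
\item If $w\in\Tcal$, then all the words $wc$ lie in $\del\Tcal$. Adding the two relations in \eqref{cell} gives $-\dive(V_w\one_{v>k})\le\sum_c\pi_{wc}$.
\end{itemize}
The words with $\psi_w(k)>0$ have the same length, so no element of $\del\Tcal$ is used twice. Since $\psi_w\le1$, the claim follows from \eqref{balance}.

At the level $\kappa_j=1/(j+1)$, formula \eqref{balance} reads $\Ecal(\kappa_j)=-\sum_{|w|=j}\pi_w$. Letting $j\to\infty$, we find
\begin{equation}\label{loss}
\del_tv+\dive f(\cdot,v)=-\pi_\infty ,
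\end{equation}
where $\pi_\infty$ is the probability measure giving mass $4^{-|w|}$ to each $P_w$. It is invariant under $x\mapsto-x$.

\smallskip
{\it Step 5. A nonnegative solution that keeps its mass.} Fix $\tau\in[0,T]$. The flux $f\one_{k>\kappa_j}$ is smooth and geometry-compatible. By Theorem~\ref{smooth}, it has an entropy solution $z_j$ with datum $\max(v(\tau),\kappa_j)$, and $\kappa_j\le z_j\le2$.

For $k<\kappa_j$, the entropy inequalities for $z_j$ reduce to the equation itself. Hence $z_j$ is also an entropy solution for $f$ and for $f\one_{k>\kappa_{j+1}}$. By comparison, $z_{j+1}\le z_j$. The limit $z\ge0$ is an entropy solution for $f$ with datum $v(\tau)$.

The flux $f\one_{k>\kappa_j}$ vanishes for $x$ outside a compact subset of $\Ocal$. So $z_j=\kappa_j$ outside $\Ocal$, and $z=0$ there.

\smallskip
{\it Step 6. Conclusion.} Let $v^\tau(t)=v(t)$ for $t\le\tau$ and $v^\tau(t)=z(t-\tau)$ for $t>\tau$. Define
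\[
u^\tau(t,x)=v^\tau(t,x)-v^\tau(t,-x).
\]
By \eqref{disjoint}, the two terms are never nonzero at the same point. For $t<\tau$ they solve the equation with sources $-\pi_\infty$ and $+\pi_\infty$, by \eqref{loss} and the symmetry of $f$. For $t>\tau$ there is no source. Thus $u^\tau$ is a weak solution, and its initial datum $u_0$ does not depend on $\tau$.

For $k>0$ we have $|u^\tau-k|=2(v^\tau-k)^+-(u^\tau-k)$, with the corresponding identity for the entropy flux. So Steps 4 and 5 give \eqref{entropy} for $k>0$. The case $k<0$ follows by symmetry, and the case $k=0$ by continuity. The solutions $u^\tau$, $0\le\tau\le T$, are distinct, because
\[
\int(u^\tau(t))^+\,dx=\int u_0^+\,dx-\min(t,\tau).
\]

On a general manifold, take any chart and replace the first coordinate by a primitive of $\sqrt{\det g}$ in that variable. After a dilation, the chart contains $[-6,6]^n$ and $dV_g$ is a constant multiple of $dx$. This settles the case $n=2$.

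If $n\ge3$, let $0\le\zeta\le1$ be a smooth function of $(x_3,\dots,x_n)$, supported in the unit ball and equal to one near the origin. The flux $\zeta f$ and the solutions $u^\tau(\zeta t,x_1,x_2)\one_{\zeta>0}$, extended by zero, have all the required properties.
\end{proof}

\end{document}
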